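\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\CS}{\mathcal S}
\newcommand{\RD}{\mathrm D}
\newcommand{\RF}{\mathrm F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\oM}{\operatorname{M}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\od}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Irreducibility of full theta lifts]{Pole orders of Godement-Jacquet
L-functions and irreducibility of full theta lifts}
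\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E50}
\keywords{Godement-Jacquet L-function, theta lift, unitary representation}

\begin{abstract}
We give a necessary and sufficient condition for the full theta lift from
$\GL_n(\RD)$ to $\GL_m(\RD)$ $(m\geq n)$ of an arbitrary irreducible
representation to be irreducible. Here $\RD$ is a division algebra over any
local field. The condition compares the pole orders of Godement-Jacquet
L-functions across non-split extensions. In the non-archimedean case we use it
to list the unitary representations whose full theta lifts are reducible, which
proves a conjecture of K.~Wu.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\RF$ is a local field and $\RD$ is a central division
$\RF$-algebra of dimension $d^2$. Put $G_n:=\GL_n(\RD)$. Denote by $1_n$ its
trivial character, and by $\nu$ the normalized absolute value of the reduced
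norm. Schwartz spaces aside, a ``representation'' is a Casselman-Wallach
representation if $\RF$ is archimedean, and a smooth representation of finite
length otherwise. The groups $\Ext^1$ are taken in this category. The symbol
$\times$ denotes normalized induction from a block upper triangular parabolic
subgroup $P_{a,b}$.

Fix $n\geq 1$ and $m=n+k$ with $k\geq 0$. Let $\CS_{m,n}$ be the
(Bruhat-)Schwartz space of the matrix space $\oM_{m,n}:=\oM_{m\times n}(\RD)$,
with the action
\[
((h,g).\phi)(x):=\nu(h)^{-\frac{dn}{2}}\nu(g)^{\frac{dm}{2}}\phi(h^{-1}xg),
\qquad h\in G_m,\ g\in G_n .
\]
An irreducible representation $\sigma$ of $G_n$ has the full theta lift
\[
\Theta(\sigma):=(\CS_{m,n}\ot\sigma^\vee)_{G_n},
\]
which is a representation of $G_m$ (see \cite{Ho,Mi,GX}). In the archimedean
case, tensor products are completed, coinvariants are Hausdorff, and linear
maps are continuous. For an irreducible representation $\tau$ of any $G_j$, put
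\[
p(\tau):=\text{the order of the pole of $\oL(s,\tau)$ at $s=\tfrac{dk+1}{2}$},
\qquad q(\tau):=p(\tau^\vee),
\]
where $\oL(s,\tau)$ is the Godement-Jacquet L-function.

For $m=n$, Fang, Sun and Xue \cite{FSX} proved that $\Theta(\sigma)$ is
irreducible if $p(\sigma)=0$ or $q(\sigma)=0$. More has since been proved for
non-archimedean $\RF$. When $\RD=\RF$, Chen, Li, Long, Tang and Zou
\cite{CLLTZ}, building on \cite{APS}, computed $\Theta(\sigma)$ for all
$m\geq n$ under the same hypothesis, and also for all characters $\sigma$. Wu
\cite{Wu} treated Speh representations. His results show that $\Theta(\sigma)$
can be irreducible although both L-functions have a pole. Droschl \cite{Dr}
treated ladder representations and, for $m=n$, those attached to balanced
multisegments.

Our main result is a criterion which is both necessary and sufficient, with no
restriction on $\sigma$ or on $\RF$.

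\begin{thm}\label{main}
Let $\sigma$ be an irreducible representation of $G_n$, and put
$\pi:=\sigma^\vee\times 1_k$. Then {\rm (a)} and {\rm (b)} below are
equivalent.
\begin{itemize}
\item[(a).] $\Theta(\sigma)$ is irreducible.
\item[(b).] $\pi$ is irreducible, and $\Ext^1_{G_m}(\pi,\tau)=0$ for every
irreducible representation $\tau$ such that $p(\tau)<p(\pi)$ and
$q(\tau)<q(\pi)$.
\end{itemize}
When they hold, $\Theta(\sigma)\cong\pi$.
\end{thm}

In the setting of \cite{FSX}, one L-function suffices.

\begin{cor}\label{equal}
Assume that $m=n$. Then $\Theta(\sigma)$ is reducible if and only if there is
an irreducible representation $\tau$ such that
$\Ext^1_{G_n}(\tau,\sigma)\neq0$ and the pole of $\oL(s,\tau)$ at $s=1/2$ has
smaller order than that of $\oL(s,\sigma)$.
\end{cor}

We obtain these results by describing $\Theta(\sigma)$ itself. For a possibly
reducible representation $X$ of $G_j$, consider the $X$-valued zeta integral
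\[
\oZ(\phi,v;s):=\int_{G_j}\phi(g)\,\nu(g)^{s+\frac{dj}{2}}\,g.v\od g,
\qquad \phi\in\CS_{j,j},\ v\in X .
\]
It is meromorphic in $s$ (Lemma \ref{cont}). Let $o_t(X)$ be the largest order
of a pole at $s=t$ of these integrals. Then $o_t(X)\geq0$ if $X\neq0$, and we
set $o_t(0):=-\infty$. For irreducible $X$, the number $o_t(X)$ is the order of
the pole of $\oL(s,X)$ at $s=\frac12+t$ (\cite{GJ}, \cite[Theorem 2.1]{FSX}).
So we may extend $p$ and $q$ by
\[
p(X):=o_{dk/2}(X),\qquad q(X):=p(X^\vee).
\]

\begin{thm}\label{quot}
Assume that $\pi=\sigma^\vee\times1_k$ is irreducible. A nonzero representation
$E$ of $G_m$ is a quotient of $\Theta(\sigma)$ if and only if
\begin{itemize}
\item[(i).] $E$ has a unique maximal subrepresentation $E'$, with
$E/E'\cong\pi$; and
\item[(ii).] $p(E')<p(\pi)$ and $q(E')<q(\pi)$.
\end{itemize}
If $m=n$ and {\rm (i)} holds, then the two inequalities in {\rm (ii)} are
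equivalent.
\end{thm}

Thus $\Theta(\sigma)$ is the largest representation satisfying (i) and (ii).
The assumption on $\pi$ is vacuous for $m=n$. In general it is complemented by
the next proposition.

\begin{prp}\label{lower}
The representation $\Theta(\sigma)$ is nonzero. If it is irreducible, then it
is isomorphic to $\sigma^\vee\times1_k$.
\end{prp}

Theorem \ref{main} and Corollary \ref{equal} follow from Proposition
\ref{lower} and Theorem \ref{quot}, by taking $E$ of length two.

For unitary representations over non-archimedean fields, the criterion can be
made explicit.

\begin{thm}\label{unitary}
Assume that $\RF$ is non-archimedean and that $\sigma$ is irreducible and
unitarizable. Then $\Theta(\sigma)$ is reducible if and only if
\[
\sigma\cong 1_b\times\sigma'
\]
for some $b\in\{k+2,k+4,k+6,\dots\}$ with $b\le n$ and some irreducible
unitarizable representation $\sigma'$ of $G_{n-b}$.
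\end{thm}

This proves \cite[Conjecture 1.7]{Wu}, which is the case where $\sigma$ is a
product of Speh representations each having $p>0$. In that setting, Wu proved
the reducibility when $m=n$ and $\RD=\RF$, and the irreducibility for powers of
a single Speh representation \cite[Proposition 1.8]{Wu}.

The proofs start from standard modules. These are the products
$M=\delta_1\times\dots\times\delta_l$ of irreducible essentially square
integrable representations whose real central exponents satisfy
$e(\delta_1)\geq\dots\geq e(\delta_l)$. Such an $M$ has a unique maximal
subrepresentation $R$, and its Langlands quotient $M/R$ is not a subquotient of
$R$. For $X\neq 0$, write $\oZ^X$ for the coefficient of $s^{-o_0(X)}$ in the
Laurent expansion of $\oZ(\cdot,\cdot\,;s)$ at $s=0$.

\begin{prp}\label{std}
Assume that $m=n$. Let $M$ be a standard module of $G_n$ with Langlands
quotient $\pi=M/R$. Then $o_t(M)=o_t(\pi)$ for all $t\in\C$, and $\oZ^M$
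induces isomorphisms
\[
(\CS_{n,n}\ot M)_{G_n}\cong M\qquad\text{and}\qquad
\Theta(\pi^\vee)\cong M/\oZ^M(\CS_{n,n}\ot R).
\]
\end{prp}

For non-archimedean $\RF$, the first isomorphism is due to Droschl, in dual
form \cite[Lemmas 4.2 and 5.1]{Dr}. He also showed that pole orders decide
which differentials of a BGG resolution survive theta lifting
\cite[Proposition 5.2]{Dr}. Earlier, zeta integrals of reducible
representations were used in \cite{CLLTZ} for $m=n=3$.

\begin{example}
Take $\RD=\R$ and $m=n=2$. For integers $i,j\geq0$, the standard module
$M=x^i|x|^{1/2}\times x^{-j}|x|^{-1/2}$ has a Langlands quotient $\pi$ of
dimension $i+j+1$, and $R$ is essentially square integrable. Here $p(\pi)=1$
and $p(R)=0$. Hence $\Theta(\pi^\vee)\cong M$.
\end{example}

\begin{remark}
We do not treat lifts with $m<n$. We also do not prove an archimedean analogue
of the explicit list in Theorem \ref{unitary}.
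\end{remark}

\section{A proof of Proposition \ref{std}}

For a representation $X$ of $G_j$ ($j\geq0$), put
\[
T_k(X):=(\CS_{j+k,j}\ot X)_{G_j},
\]
so that $\Theta(\sigma)=T_k(\sigma^\vee)$. The functor $T_k$ is right exact,
and it takes representations of $G_j$ to representations of $G_{j+k}$. Recall
that homomorphisms between Casselman-Wallach representations have closed image.

The first lemma is standard. We recall the argument because $X$ may be
reducible.

\begin{lem}\label{cont}
For a representation $X$ of $G_j$, the maps
$\oZ(\cdot,\cdot\,;s):\CS_{j,j}\ot X\to X$ are defined for
$\operatorname{Re}s$ large and extend to a meromorphic family on $\C$.
\end{lem}

\begin{proof}
If $\RF$ is non-archimedean, the Cartan decomposition and the asymptotics of
matrix coefficients express the integrals through geometric series and their
derivatives. The denominators depend only on $X$.

Let $\RF$ be archimedean. For $\operatorname{Re}s$ large, the integral
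converges in a Banach globalization of $X$, and its value is a smooth vector
because $\phi$ is one. The function $\nu^2$ is a real polynomial on
$\oM_{j,j}$. Let $\partial$ be the constant coefficient operator which
corresponds to it under the Fourier transform. Then $\nu^2\partial$ is a
bi-invariant operator on $G_j$, so integration by parts gives
\[
\oZ(\partial\phi,v;s+2)=\oZ(\phi,B(s)v;s).
\]
Here $B(s)$ is a polynomial with coefficients in the center of the enveloping
algebra, and its leading coefficient is a nonzero scalar. This center acts on
$X$ through a finite dimensional algebra. Hence $B(s)^{-1}$ is rational in $s$,
and the identity gives the continuation.
\end{proof}

A change of variables shows that
\[
\oZ((h,g).\phi,g.v;s)=\nu(h)^s\nu(g)^{-s}\,h.\oZ(\phi,v;s).
\]
So $\oZ^X$ is a nonzero homomorphism $T_0(X)\to X$. Zeta integrals commute with
homomorphisms. Therefore $o_t(Y)\leq o_t(X)$ for every subquotient $Y$ of $X$.
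Clearly $o_t(X)=o_0(X\nu^t)$. The computation of the zeta integrals of induced
representations (\cite[Sections 3 and 8]{GJ}, \cite{Ja}) gives
\begin{equation}\label{mult}
o_t(X_1\times X_2)\leq o_t(X_1)+o_t(X_2)
\qquad\text{for irreducible $X_1,X_2$.}
\end{equation}

We will use the following symmetry. Let $X^\iota$ be the representation of
$\GL_j(\RD^{\mathrm{op}})$ obtained from $X$ through $g\mapsto{}^tg^{-1}$. Then
\begin{equation}\label{sym}
(X_1\times X_2)^\iota\cong X_2^\iota\times X_1^\iota,\qquad
o_t(X^\iota)=o_t(X^\vee),\qquad T_k(X^\iota)\cong T_k(X)^\iota .
\end{equation}
The last isomorphism comes from the Fourier transform
$\CS_{j+k,j}\to\CS_{j,j+k}$ followed by transposition, as in
\cite[Lemma 3.1]{FSX}. Note that $\iota$ preserves standard modules and
interchanges $p$ and $q$. All our statements are proved for every $\RD$, so we
may apply them to $\RD^{\mathrm{op}}$.

The next lemma is a variant of the unfolding in \cite{GJ}.

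\begin{lem}\label{jac}
Let $X$ and $Y$ be representations of $G_{j+r}$ and $G_j$. Let $\lambda:X\to Y$
be a linear map with dense image such that
\[
\lambda\left(\mat xu01.v\right)=\nu(x)^{\frac{dr}{2}}\,x.\lambda(v),
\qquad x\in G_j,\ u\in\oM_{j,r},\ v\in X.
\]
Then $o_t(Y)\leq o_t(X)$ for all $t\in\C$.
\end{lem}

\begin{proof}
A matrix with invertible lower right block is uniquely of the form
$g=\mat xu01\mat10yz$ with $x\in\oM_{j,j}$ and $z\in G_r$. In these coordinates
$\od g=\nu(x)^{-dr}\od x\od u\od y\od z$, where $\od x$ and $\od z$ are
multiplicative Haar measures. Take
\[
\phi(g)=\phi_1(x)\,\alpha(u)\,\gamma(y,z),
\]
where $\phi_1\in\CS_{j,j}$, the functions $\alpha,\gamma$ are smooth with
compact support, and $\int\alpha=1$. Then $\phi\in\CS_{j+r,j+r}$, and
\[
\lambda(\oZ(\phi,v;s))=\oZ(\phi_1,\lambda(v_s);s),\qquad
v_s:=\int\gamma(y,z)\,\nu(z)^{s+\frac{d(j+r)}2}\mat10yz.v\od y\od z .
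\]
The vector $v_s$ is entire in $s$. The vectors $v_t$ are dense in $X$ as
$\gamma$ and $v$ vary. So if $Y\neq0$, the coefficient of $(s-t)^{-o_t(Y)}$ in
$\oZ(\phi_1,\lambda(v_s);s)$ is nonzero for some choice of $\phi_1,\gamma,v$.
\end{proof}

\begin{lem}\label{top}
Let $\tau$ be an irreducible quotient of $X_1\times X_2$. Then $X_2$ has an
irreducible quotient $\tau_2$ such that $o_t(\tau)\geq o_t(\tau_2)$ for all
$t\in\C$.
\end{lem}

\begin{proof}
Write $X^\dagger:=(X^\vee)^\iota$. By \eqref{sym}, $o_t(X^\dagger)=o_t(X)$, and
$\tau^\dagger$ embeds in $X_2^\dagger\times X_1^\dagger$. Evaluate at the
identity element and contract with a suitable functional on $X_1^\dagger$. This
gives a nonzero map $\tau^\dagger\to X_2^\dagger$ with the equivariance
property of Lemma \ref{jac}. The closure $Y$ of its image contains
$\tau_2^\dagger$ for some irreducible quotient $\tau_2$ of $X_2$. Thus
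$o_t(\tau_2)\leq o_t(Y)\leq o_t(\tau)$.
\end{proof}

We now extend one implication of \cite[Theorem 1.3]{FSX} to rectangular
matrices.

\begin{lem}\label{sing}
Let $1\leq a\leq m$, and let $X$ be a representation of $G_a$ with $p(X)=0$.
Let $\Lambda$ be a linear functional on $\CS_{m,a}\ot X$ such that
\[
\Lambda\bigl(\nu(g)^{\frac{d(a+k)}2}\phi(\,\cdot\,g)\otimes g.v\bigr)
=\Lambda(\phi\otimes v)\qquad\text{for all } g\in G_a .
\]
If $\Lambda$ is supported on the matrices of rank less than $a$, then
$\Lambda=0$.
\end{lem}

\begin{proof}
Suppose that $\Lambda\neq0$. Let $r$ be the largest rank occurring in its
support, and put $j:=a-r\geq1$. After permuting rows, we may assume that the
support meets the open set where the last $r$ rows are independent. Taking
these rows fibers this open set over the $G_a$-orbit of the matrix
$(0\ \ I_r)\in\oM_{r,a}$. The stabilizer of this matrix is
\[
H=\left\{\mat xu01: x\in G_j,\ u\in\oM_{j,r}\right\},
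\]
and $G_a$ scales the additive Haar measure of $\oM_{r,a}$ by $\nu^{dr}$.
Frobenius descent therefore gives a nonzero functional $\Lambda_0$ on
$C_c^\infty(\oM_{m-r,a})\otimes X$ such that
\begin{equation}\label{desc}
\Lambda_0\bigl(\nu(h)^{\frac{d(a+k)}2-dr}\psi(\,\cdot\,h)\otimes h.v\bigr)
=\Lambda_0(\psi\otimes v),\qquad h\in H .
\end{equation}
Write the points of the fiber as $(y,z)\in\oM_{m-r,j}\times\oM_{m-r,r}$. Then
$H$ acts by $(y,z)\mapsto(yx,z+yu)$. By the choice of $r$, the functional
$\Lambda_0$ is supported on $y=0$.

Fix a bounded open set $\Omega\subset\oM_{m-r,r}$ such that
$\{0\}\times\Omega$ meets the support. Over $\Omega$, the functional
$\Lambda_0$ has finite order. So there is a largest integer $l$ such that
$\Lambda_0(f(y)\alpha(z)\otimes v)\neq0$ for some $v$, some
$\alpha\in C_c^\infty(\Omega)$, and some $f$ in the space $\mathcal P_l$ of
homogeneous polynomials of degree $l$ on the real vector space $\oM_{m-r,j}$.
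(In the non-archimedean case, take $l=0$ and $\mathcal P_0=\C$.) Fix such an
$\alpha$ and define
\[
\lambda:X\to\mathcal P_l^*,\qquad
\lambda(v)(f):=\Lambda_0(f\alpha\otimes v).
\]
By Taylor's formula and the maximality of $l$, the functional $\Lambda_0$ does
not distinguish $f(yx)\alpha(z+yu)$ from $f(yx)\alpha(z)$. Let $\xi$ be the
action of $G_j$ on $\mathcal P_l^*$ which is dual to right translation. Then
\eqref{desc} says that $\lambda$ satisfies the hypothesis of Lemma \ref{jac},
where $Y:=\lambda(X)\neq0$ carries the action $\xi\cdot\nu^{-d(j+k)/2}$.

Let $e_1,e_2,\dots$ be a basis of $Y$, and write
$\xi(x^{-1})e_1=\sum_ic_i(x)e_i$. The $c_i$ are polynomials (constants if $\RF$
is non-archimedean). Let $\phi_0\in\CS_{j,j}$ be the Gaussian, or the
characteristic function of the integral matrices. Then
\[
\sum_i\oZ(c_i\phi_0,e_i;s)
=\Bigl(\int_{G_j}\phi_0(x)\,\nu(x)^{s-\frac{dk}2}\od x\Bigr)e_1 .
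\]
By the Iwasawa decomposition, the last integral is a nonzero multiple of
$\prod_{i=0}^{j-1}\zeta_\RD(s-\frac{dk}2-di)$, where
$\zeta_\RD(s):=\int_{\RD^\times}\phi_0\,\nu^s$. The function $\zeta_\RD$ has no
zero, and it has a pole at $0$. Hence $p(Y)>0$, and Lemma \ref{jac} gives
$p(X)>0$. This is a contradiction.
\end{proof}

Let $X_1,X_2$ be representations of $G_a,G_b$, with $a+b=n$. The modulus
character of $P=P_{a,b}$ is $\mu_P=\nu^{db}\otimes\nu^{-da}$. Frobenius
reciprocity (see \cite{CS} for the archimedean case) gives
\begin{equation}\label{frob}
T_k(X_1\times X_2)=\bigl(\CS_{m,n}\ot X_1\ot X_2\otimes\mu_P^{-1/2}\bigr)_P .
\end{equation}
Let $U\subset\oM_{m,n}$ be the $G_m\times P$-stable open set where the first
$a$ columns are independent, and let $\CS(U)$ be its Schwartz space. The next
two lemmas are a form of Kudla's induction principle \cite{Ku}. For the
non-archimedean case, compare \cite[Proposition 3.2]{Mi} and \cite{CLLTZ}.

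\begin{lem}\label{open}
As representations of $G_m$,
\[
\bigl(\CS(U)\ot X_1\ot X_2\otimes\mu_P^{-1/2}\bigr)_P\cong X_1\times T_k(X_2).
\]
\end{lem}

\begin{proof}
The span of the first $a$ columns fibers $U$ over the compact space $G_m/Q$,
where $Q=P_{a,m-a}$. The fiber is
\[
U_0=\left\{\mat xy0z: x\in G_a,\ y\in\oM_{a,b},\ z\in\oM_{m-a,b}\right\}.
\]
So the left hand side is induced from the corresponding space for $U_0$. The
normal subgroup $\left\{\mat{*}{*}01\right\}$ of $P$ acts simply transitively
on the pairs $(x,y)$ and fixes $z$. By \cite[Lemma 2.5]{FSX} and the remark
following it, the coinvariants under this subgroup are identified with
$X_1\ot\CS_{m-a,b}\ot X_2$ by
\begin{equation}\label{openmap}
\phi\otimes v_1\otimes v_2\mapsto
\Bigl(z\mapsto\int_{G_a}\int_{\oM_{a,b}}\phi\mat xy0z\,
\nu(x)^{\frac{d(a+k)}2}\,x.v_1\od y\od x\Bigr)\otimes v_2 .
\end{equation}
We read off the remaining actions by changing variables. An element
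$g\in G_b$ acts on $v_2$ and by right translation in $z$, with the factor
$\nu(g)^{\frac{dm}2+\frac{da}2-da}=\nu(g)^{\frac{d(m-a)}2}$. An element
$\mat{h_1}{*}0{h_2}\in Q$ acts on $X_1$ by $\nu(h_1)^{\frac{d(m-a)}2}h_1$, and
by left translation in $z$ with the factor
$\nu(h_2)^{-\frac{da}2}\nu(h_2)^{-\frac{db}2}$. Thus the $P$-coinvariants for
$U_0$ are $\mu_Q^{1/2}\otimes X_1\ot T_k(X_2)$, as required.
\end{proof}

\begin{lem}\label{peel}
If $p(X_1)=0$, then $T_k(X_1\times X_2)$ is a quotient of $X_1\times T_k(X_2)$.
If $q(X_2)=0$, then it is a quotient of $T_k(X_1)\times X_2$.
\end{lem}

\begin{proof}
Lemma \ref{open} and \eqref{frob} give a homomorphism
$X_1\times T_k(X_2)\to T_k(X_1\times X_2)$. Take a functional which vanishes on
its image, and write $\CS_{m,n}=\CS_{m,a}\ot\CS_{m,b}$. Fixing vectors in
$\CS_{m,b}$ and $X_2$, we get a functional on $\CS_{m,a}\ot X_1$ as in Lemma
\ref{sing}. It is zero if $p(X_1)=0$. This proves the first assertion. The
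second follows from it by \eqref{sym}.
\end{proof}

We can now prove Proposition \ref{std}, where $k=0$. We claim that $T_0(M)$ is
a quotient of $M=\delta_1\times\dots\times\delta_l$. The L-function of a
unitary square integrable representation has no pole in
$\operatorname{Re}s>0$. So $p(\delta_1)=0$ if $e(\delta_1)\geq0$. Otherwise
$e(\delta_l)<0$, and $q(\delta_l)=0$. In both cases the claim follows from
Lemma \ref{peel}, by induction on $l$.

The composition
\[
M\twoheadrightarrow T_0(M)\xrightarrow{\ \oZ^M\ }M
\]
is nonzero. Its image has $\pi$ as a quotient, so it is not contained in $R$.
The composition is therefore surjective, and hence bijective. Thus $\oZ^M$ is
an isomorphism. In particular, the coefficient of $s^{-o_0(M)}$ in the zeta
integral of $\pi$ is nonzero, so $o_0(M)=o_0(\pi)$. Twisting by $\nu^t$ gives
$o_t(M)=o_t(\pi)$. Finally, the formula for $\Theta(\pi^\vee)=T_0(\pi)$ follows
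from the right exactness of $T_0$.

\section{A proof of Proposition \ref{lower}}

Put $\rho:=\sigma^\vee$. Let $K$ be the standard maximal compact subgroup of
$G_m$. By restriction to $K$, realize all the representations
$\rho\nu^s\times1_k$ on one space $I$. For $\phi\in\CS_{m,n}$ and $v\in\rho$,
define
\[
A_s(\phi\otimes v)(h):=\int_{G_n}(h.\phi)
\left(\begin{smallmatrix}x\\0\end{smallmatrix}\right)
\nu(x)^{s+\frac{dm}2}\,x.v\od x,\qquad h\in G_m .
\]
By Lemma \ref{cont}, this is a meromorphic family of $G_m$-homomorphisms
$\CS_{m,n}\ot\rho\to\rho\nu^s\times1_k$. It satisfies
\begin{equation}\label{eqA}
A_s(g.\phi\otimes g.v)=\nu(g)^{-s}A_s(\phi\otimes v),\qquad g\in G_n .
\end{equation}
Its leading Laurent coefficient at $s=0$ is therefore a nonzero homomorphism
\begin{equation}\label{lead}
T_k(\rho)\to\rho\times1_k .
\end{equation}

\begin{lem}\label{ktype}
Every $K$-type occurs in $T_k(\rho)$ at least as often as in $\rho\times1_k$.
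\end{lem}

\begin{proof}
Let $\ell_1,\dots,\ell_N$ be a basis of the dual of a $K$-isotypic component of
$I$. Extend them by zero on the other components, and put
$\Lambda_i(s):=\ell_i\circ A_s$. On Schwartz functions of the full rank locus,
$A_s$ is the map induced by \eqref{openmap} with $b=0$ and $X_1=\rho\nu^s$. So
$A_s$ is surjective away from its poles. Hence there are
$w_1,\dots,w_N\in\CS_{m,n}\ot\rho$ such that
$\det(\Lambda_i(s)(w_j))$ is not identically zero.

Multiply the $\Lambda_i$ by a power of $s$ to make them holomorphic at $0$. If
$\sum c_i\Lambda_i(0)=0$ with some $c_{i_0}\neq0$, replace $\Lambda_{i_0}(s)$
by $s^{-1}\sum c_i\Lambda_i(s)$. This preserves holomorphy and lowers by one
the order of vanishing of the determinant at $0$. After finitely many steps,
$\Lambda_1(0),\dots,\Lambda_N(0)$ are linearly independent. They are
$G_n$-invariant by \eqref{eqA}, and they factor through the chosen $K$-isotypic
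component of $T_k(\rho)$. That component thus has dimension at least $N$.
\end{proof}

By \eqref{lead}, $T_k(\rho)\neq0$. If $T_k(\rho)$ is irreducible, then
\eqref{lead} is injective, and it is surjective by Lemma \ref{ktype}.
Proposition \ref{lower} follows.

\section{A proof of Theorem \ref{quot}}

For $t\in\C$, define the twisted equal rank lift
\[
T^t(X):=T_0(X\nu^t)\,\nu^{-t}.
\]
If $\pi$ is irreducible, then by Proposition \ref{std}, $T^t(\pi)$ is a nonzero
quotient of the standard module of $\pi$. So it has a unique maximal
subrepresentation, and the quotient is $\pi$. The case $t=0$ of the next lemma
is Theorem \ref{quot} for $m=n$.

\begin{lem}\label{eq}
Let $E$ be a representation with a unique maximal subrepresentation $E'$, and
put $\pi:=E/E'$. Then
\[
E\text{ is a quotient of }T^t(\pi)
\iff o_t(E')<o_t(\pi)
\iff o_{-t}(E'^\vee)<o_{-t}(\pi^\vee).
\]
\end{lem}

\begin{proof}
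After twisting, we may assume that $t=0$. By \eqref{sym}, it suffices to prove
the first equivalence.

Suppose that $E$ is a quotient of $T_0(\pi)$. In the notation of Proposition
\ref{std}, $E'$ is a quotient of $R/\oZ^M(\CS_{n,n}\ot R)$. The zeta integrals
of $R$ have poles of order at most $o_0(M)=o_0(\pi)$ at $0$, and their
coefficients of that order vanish in $E'$. Hence $o_0(E')<o_0(\pi)$.

Conversely, suppose that $o_0(E')<o_0(\pi)$. Since $o_0(\pi)\leq o_0(E)$, the
map $\oZ^E$ vanishes on $\CS_{n,n}\ot E'$. So it induces a nonzero homomorphism
$T_0(\pi)\to E$, whose image has $\pi$ as a quotient. The assumed inequality
shows that $\pi$ is not a subquotient of $E'$. The image is therefore all of
$E$.
\end{proof}

\begin{lem}\label{top2}
Let $\tau$ be an irreducible quotient of $T^t(X)$. Then $X$ has an irreducible
quotient $\tau'$ such that $o_z(\tau)\geq o_z(\tau')$ for all $z\in\C$.
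\end{lem}

\begin{proof}
Again assume that $t=0$, and let $X$ be a representation of $G_j$. We are given
a nonzero $G_j\times G_j$-invariant functional on
$\CS_{j,j}\ot\tau^\vee\ot X$. The Fourier transform interchanges the two
actions on $\CS_{j,j}$ \cite[Lemma 3.1]{FSX}. So we get a nonzero homomorphism
$X\to T_0(\tau^\vee)^\vee$. The target embeds in $M^\vee$, where $M$ is the
standard module of $\tau^\vee$. Let $\tau'$ be an irreducible quotient of the
image. By \eqref{sym} and Proposition \ref{std},
\[
o_z(\tau')\leq o_z(M^\vee)=o_z(M^\iota)=o_z((\tau^\vee)^\iota)=o_z(\tau).
\qedhere
\]
\end{proof}

For the rest of the paper, put
\[
t:=-\frac{dk}2,\qquad\text{so that}\qquad o_{-t}(X^\vee)=q(X).
\]
The next lemma relates $T_k$ to the equal rank lift for $G_m$.

\begin{lem}\label{seq}
Assume that $k\geq1$. Let $\chi$ be the character $\nu^{d(k-1)/2}$ of $G_1$,
and let $\eta$ be the character $\nu^{-d/2}$ of $G_{k-1}$. For every
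representation $\rho$ of $G_n$, there is an exact sequence
\[
\chi\times T^t(\eta\times\rho)\to T^t(1_k\times\rho)\to T_k(\rho)\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{frob}, $T^t(1_k\times\rho)$ is the space of coinvariants of
$\CS_{m,m}\ot\rho$ under the following action of $P_{k,n}$:
\begin{equation}\label{act}
\phi\otimes v\mapsto\nu(g_2)^{\frac{dm}2}\phi(\,\cdot\,g)\otimes g_2.v,
\qquad g=\mat{g_1}{*}0{g_2}.
\end{equation}
An element $h\in G_m$ acts by $\nu(h)^{-dn/2}\phi(h^{-1}\,\cdot\,)$. Write
matrices as $(x_1,x_2)\in\oM_{m,k}\times\oM_{m,n}$. Restriction to $x_1=0$
defines the second map of the sequence, which is surjective.

The character $\chi\otimes\eta$ is the square root of the modulus character of
$P_{1,k-1}$. Hence $T^t(\chi\times\eta\times\rho)$ is the space of coinvariants
for the restriction of \eqref{act} to $P_{1,k-1,n}$. It thus maps onto
$T^t(1_k\times\rho)$. Composing with the map supplied by Lemma \ref{open}, with
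$a=1$, we obtain the first map of the sequence. Its image is that of
$\CS(U)\ot\rho$, where $U$ is the set of matrices with nonzero first column.
This image is closed, and it is killed by the second map.

Let $\Lambda$ be a functional which is invariant under \eqref{act} and vanishes
on $\CS(U)\ot\rho$. It is invariant under permutations of the first $k$
columns, so it is supported on $x_1=0$. In the archimedean case it is then a
finite sum of normal derivatives along $x_1=0$. Invariance under the positive
scalars in $G_k$ forces the terms of positive order to vanish. In all cases
$\Lambda$ factors through $T_k(\rho)$, which proves the exactness.
\end{proof}

We now prove Theorem \ref{quot} for $k\geq1$. Put $\rho:=\sigma^\vee$. Since
$\pi=\rho\times1_k$ is irreducible, it is isomorphic to $1_k\times\rho$.

Let $E$ be a nonzero quotient of $T_k(\rho)$. By Lemma \ref{seq}, it is a
quotient of $T^t(\pi)$. This gives (i), and Lemma \ref{eq} gives
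$q(E')<q(\pi)$. The same argument, applied to the quotient $E^\iota$ of
$T_k(\rho^\iota)$, gives $p(E')<p(\pi)$.

Conversely, let $E$ satisfy (i) and (ii). Since $q(E')<q(\pi)$, Lemma \ref{eq}
provides a surjection $f:T^t(\pi)\to E$. Let $N$ be the kernel of
$T^t(\pi)\to T_k(\rho)$. We must show that $f(N)=0$. As $T_k(\rho)\neq0$, the
subrepresentation $N$ is proper, so $f(N)\subset E'$.

Suppose that $f(N)$ has an irreducible quotient $\tau$. By Lemma \ref{seq},
$\tau$ is a quotient of $\chi\times T^t(\eta\times\rho)$. Applying in turn
Lemmas \ref{top}, \ref{top2} and \ref{top}, we find that $p(\tau)\geq p(\rho)$.
On the other hand $p(1_k)=0$, so \eqref{mult} gives
\[
p(\tau)\leq p(E')<p(\pi)\leq p(\rho).
\]
This contradiction shows that $f(N)=0$, and Theorem \ref{quot} is proved.

\section{A proof of Theorem \ref{unitary}}

In this section $\RF$ is non-archimedean. We keep $t=-dk/2$ and put
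$y:=(k-1)/2$. For real $x,x'$ with $x'-x\in\Z_{\geq0}$, let $\delta[x,x']$ be
the essentially square integrable representation whose cuspidal support
consists of the characters $\nu^{dx},\nu^{d(x+1)},\dots,\nu^{dx'}$ of
$\RD^\times$. We say that it \emph{begins} at $x$ and \emph{ends} at $x'$.

Call the factors of the standard module of an irreducible representation $\tau$
its \emph{rows}. The rows of an irreducible product are those of its factors
\cite{Ta2}. The function $\oL(s,\tau)$ is the product of the L-functions of the
rows (\cite[Theorem 3.4]{GJ} and \cite{Ja}; see also Proposition \ref{std}). We
have $\oL(s,\delta[x,x'])=\zeta_\RF(s+dx'+\frac{d-1}2)$, and rows not of this
form contribute no real pole. Consequently
\begin{equation}\label{count}
\begin{aligned}
o_t(\tau)&=\#\{\text{rows ending at }y\},\\
p(\tau)&=\#\{\text{rows ending at }-y-1\},\\
q(\tau)&=\#\{\text{rows beginning at }y+1\}.
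\end{aligned}
\end{equation}

A \emph{block} is an irreducible representation whose rows are
$\delta[x,x+a-1]$, for a fixed $a\geq1$ and $x=x_0,x_0+1,\dots,x_1$. Its four
\emph{corners} are the smallest and largest beginnings and the smallest and
largest ends of its rows. Let $u(a,b)$ be the unitary block with $b$ rows of
length $a$, so that $u(1,b)=1_b$. Its largest beginning is $\beta:=(b-a)/2$,
and its smallest end is $-\beta$. Following \cite{Wu}, call $u(a,b)$
\emph{exceptional} if $\beta-y-1\in\Z_{\geq0}$. In that case each of the three
numbers in \eqref{count} is equal to $1$.

We use the following known results.
\begin{itemize}
\item[(F1)] Products of irreducible unitarizable representations are
irreducible. Each irreducible unitarizable representation is a product of Speh
representations $u$ and complementary series
$u\nu_u^{\alpha}\times u\nu_u^{-\alpha}$ with $0<\alpha<\frac12$. Here $\nu_u$
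is a positive power of $\nu$, equal to $\nu^d$ if $u=u(a,b)$
\cite{Ta1,Se,BHLS}.
\item[(F2)] A product of blocks is irreducible unless it has two factors such
that each corner of one is strictly smaller than the corresponding corner of
the other \cite{Ta3}.
\item[(F3)] If $\delta_1\times\dots\times\delta_b$ is the standard module of a
block, then its maximal subrepresentation is
\[
\sum_{i=1}^{b-1}\delta_1\times\dots\times\delta_{i-1}\times R_i\times
\delta_{i+2}\times\dots\times\delta_b,
\]
where $R_i$ is the maximal subrepresentation of $\delta_i\times\delta_{i+1}$
\cite[Theorem 1]{LM1}.
\item[(F4)] If $\tau_1\otimes\tau_2$ is an irreducible subquotient of the
normalized Jacquet module of $u(a,b)$ along $P_{j,ab-j}$ with $j\geq1$, then
$\nu^{-d\beta}$ lies in the cuspidal support of $\tau_1$ \cite{KL}.
\item[(F5)] Let $1_b$ be exceptional, so that $\beta=(b-1)/2$. Let $\chi_1$ and
$\chi_2$ be the characters of $G_{\beta+y+1}$ with cuspidal supports
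$\{\nu^{-dy},\dots,\nu^{d\beta}\}$ and $\{\nu^{-d\beta},\dots,\nu^{dy}\}$. There
is an exact sequence
\[
0\to\tau_0\to\chi_1\times\chi_2\to1_b\times1_k\to0
\]
with $\tau_0$ irreducible \cite[Proposition 4.6]{Ze}. By the algorithm of
\cite{MW}, the rows of $\tau_0$ are the $\delta[x,x+1]$ with $-y-1\leq x\leq y$
and the $\delta[x,x]$ with $y+2\leq|x|\leq\beta$, where $x\in y+\Z$. In
particular $p(\tau_0)=q(\tau_0)=0$.
\end{itemize}
The references for (F3)--(F5) treat $\RD=\RF$. These statements concern only
representations generated by their Iwahori-fixed vectors. They carry over to
$\RD$ through the isomorphism of Iwahori-Hecke algebras with those of the split
groups over the unramified extension of degree $d$ (see
\cite[Theorem 3.8]{LM2}).

The condition in Theorem \ref{unitary} is stable under taking contragredients.
So it suffices to study $T_k(\rho)$ for an irreducible unitarizable $\rho$. By
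(F1) and \eqref{count}, we may write
\[
\rho\cong\rho_e\times\rho_h,
\]
where $\rho_e$ is a product of exceptional blocks, and $\rho_h$ is irreducible
and unitarizable with $p(\rho_h)=q(\rho_h)=0$. Note that $1_b$ is exceptional
precisely when $b\in\{k+2,k+4,\dots\}$. If $\rho\cong1_b\times\rho''$ with such
a $b$ and $\rho''$ unitarizable, we may take $1_b$ to be a factor of $\rho_e$.

Twisting Lemma \ref{peel} for $T_0$ by $\nu^t$, we get surjections
\begin{equation}\label{peelt}
\begin{aligned}
X_1\times T^t(X)&\twoheadrightarrow T^t(X_1\times X)&&\text{if }o_t(X_1)=0,\\
T^t(X)\times X_2&\twoheadrightarrow T^t(X\times X_2)&&\text{if }q(X_2)=0 .
\end{aligned}
\end{equation}

\begin{lem}\label{irr}
If every factor $u(a,b)$ of $\rho_e$ has $a\geq2$, then $T_k(\rho)$ is
irreducible.
\end{lem}

\begin{proof}
The representation $T_k(\rho)$ is a quotient of
$T^t(\rho_e\times\rho_h\times1_k)$. This is Lemma \ref{seq} if $k\geq1$, and is
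trivial if $k=0$. Since $q(\rho_h\times1_k)=0$, it is then a quotient of
$T^t(\rho_e)\times\rho_h\times1_k$ by \eqref{peelt}. By (F1), it is enough to
prove that $T^t(\rho_e)\cong\rho_e$. We use induction on the number of factors,
the empty product being trivial.

Write $\rho_e=u\times\rho'$, where $u=u(a,b)$ is a factor for which $\beta$ is
smallest. Let $X_1$, $X_2$ and $Y$ be the blocks formed by the rows
$\delta[x,x+a-1]$ of $u$ with
\[
x\geq y+1,\qquad x\leq y,\qquad x\leq y-1,
\]
respectively. Then $o_t(X_1)=0$ and $q(X_2)=0$. Because $a\geq2$, the row of
$u$ which ends at $y$ belongs to $Y$.

Compare $X_2$ or $Y$ with a factor of $\rho'$, whose largest beginning is
$\beta'\geq\beta$. The smallest end $-\beta$ of $X_2$ or $Y$ is not smaller
than $-\beta'$, and its largest beginning is not larger than $\beta'$. By (F2),
both $X_2\times\rho'$ and $Y\times\rho'$ are irreducible. In particular
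$X_2\times\rho'\cong\rho'\times X_2$, and
\begin{equation}\label{same}
o_t(Y\times\rho')=o_t(\rho_e).
\end{equation}

Let $V$ be the kernel of the surjection $X_1\times X_2\to u$. Consider the
summands in (F3) for $u$. All of them vanish in $X_1\times X_2$, except the one
attached to the two rows beginning at $y+1$ and $y$. The map from the standard
module of $X_2$ onto $X_2$ factors through $\delta[y,y+a-1]\times Y$. Hence $V$
is a quotient of $W\times Y$ for some representation $W$.

By \eqref{peelt} and the induction hypothesis, we have surjections
\[
X_1\times X_2\times\rho'\cong X_1\times T^t(\rho')\times X_2
\twoheadrightarrow T^t(X_1\times\rho'\times X_2)
\twoheadrightarrow T^t(\rho_e).
\]
The quotient of the left hand side by $V\times\rho'$ is $\rho_e$. Moreover
$\rho_e$ occurs only once in the left hand side, since it occurs only once in
its own standard module. So the image of $V\times\rho'$ is the maximal
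subrepresentation $E'$ of $T^t(\rho_e)$.

Suppose that $E'$ has an irreducible quotient $\tau$. Then $\tau$ is a quotient
of $W\times(Y\times\rho')$. Lemma \ref{top} and \eqref{same} give
$o_t(\tau)\geq o_t(\rho_e)$. But $o_t(E')<o_t(\rho_e)$ by Lemma \ref{eq}.
Therefore $E'=0$.
\end{proof}

\begin{lem}\label{red}
If $\rho_e$ has a factor $1_b$, then $T_k(\rho)$ is reducible.
\end{lem}

\begin{proof}
Write $\rho_e=1_b\times\rho'$. Put $\pi_e:=1_b\times1_k\times\rho'$ and
$\pi:=\rho_h\times\pi_e\cong\rho\times1_k$. From (F5) we get an exact sequence
\begin{equation}\label{ext}
0\to\tau_0\times\rho'\to\chi_1\times\chi_2\times\rho'\to\pi_e\to0 .
\end{equation}

Suppose that it splits. Then a Jacquet module of $\pi_e$ has an irreducible
subquotient whose first tensor factor is $\chi_1$. By the geometric lemma, the
cuspidal support of $\chi_1$ is a union of supports of first tensor factors in
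Jacquet modules of the factors of $\pi_e$. By (F4), a nonempty contribution
from an exceptional factor contains some $\nu^{dx}$ with $x\leq-y-1$. No such
character lies in the support of $\chi_1$. So only $1_k$ contributes. This is
impossible, because $\chi_1$ is a character of $G_{\beta+y+1}$ and
$\beta+y+1\geq k+1$.

Thus \eqref{ext} does not split. It follows that there is a non-split extension
\[
0\to\tau\to E\to\pi_e\to0
\]
in which $\tau$ is an irreducible subquotient of $\tau_0\times\rho'$. By
\eqref{mult}, \eqref{count} and (F5),
\begin{equation}\label{drop}
p(\rho_h\times\tau)\leq p(\rho')<p(\pi_e)=p(\pi),\qquad
q(\rho_h\times\tau)\leq q(\rho')<q(\pi_e)=q(\pi).
\end{equation}
The only irreducible quotient of $E$ is $\pi_e$. By Lemma \ref{top}, every
irreducible quotient $\tau'$ of $\rho_h\times E$ satisfies
$p(\tau')\geq p(\pi_e)$. In view of \eqref{drop}, the sequence
\[
0\to\rho_h\times\tau\to\rho_h\times E\to\pi\to0
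\]
does not split. Hence $\Ext^1(\pi,\tau'')\neq0$ for some irreducible
subquotient $\tau''$ of $\rho_h\times\tau$. By \eqref{drop} and Theorem
\ref{main}, $T_k(\rho)$ is reducible.
\end{proof}

Lemmas \ref{irr} and \ref{red} together give Theorem \ref{unitary}.

\end{document}
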